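\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Work of a tagged self-propelled particle: proof of the large-deviation breakdown\\ and an exact rate function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the work per unit time done by the propulsion force on a tagged particle in a two-dimensional fluid of repulsive Brownian disks. Simulations have suggested that its rate function $I(w)$ vanishes below a threshold. When all the disks are active, we prove that $I$ vanishes on an interval of positive length which contains the mean work and reaches the free-particle value $W_0$. This holds at every density and P\'eclet number, in the thermodynamic limit taken along elongated boxes. When only the tagged disk is active, we treat square boxes at moderate density and obtain the whole rate function in the hard-disk limit. It is Gaussian for $|w|\ge W_0$, zero on $[0,W_0]$ and linear on $[-W_0,0]$. No hydrodynamic assumption is made.
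\end{abstract}

\maketitle

In a system with a finite relaxation time, atypical values $w$ of an observable averaged over a long time $\tau$ have probability of order $e^{-\tau I(w)}$. This is the large deviation principle (LDP) \cite{touchette}, and singularities of the rate function $I$ signal dynamic phase transitions \cite{mft}. Conservation laws can spoil this scaling. For the time-averaged density at one site of a diffusive lattice gas, $I$ vanishes in one and two dimensions \cite{occupation}. The proofs rely on a stationary state which is explicitly known.

No such knowledge is available for interacting active matter. Cagnetta, Corberi, Gonnella and Suma \cite{cagnetta} simulated the work done by the active force on one particle of a suspension. They found Gaussian fluctuations above a threshold $W^\dag_\tau$ close to the free-particle work, and a rate function apparently tending to zero below it. Later simulations found the same behavior in the phase-separated state \cite{chiarantoni}. Nemoto {\it et al.}\ \cite{nemoto} pointed out that a finite system obeys an ordinary LDP, so a true breakdown requires infinitely many particles. They studied the total work of $N$ particles and argued that its rate function is $o(N)$ below the mean. Further work on the total used cloning, control forces and fluctuating hydrodynamics \cite{keta,agranov}. For a tagged particle the ordinary rate is of order one, so an $o(N)$ estimate does not decide the question. A singular rate function has been computed exactly for one trapped particle \cite{semeraro}, but we know of no derivation of the breakdown in an interacting active fluid.

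In this Letter we prove that the breakdown occurs for active Brownian disks. We also determine the rate function exactly for an active disk in an interacting passive fluid. Complete proofs are in the Supplemental Material (SM).

We consider the overdamped version of the spherical colloids of Ref.~\cite{cagnetta}. There are $N$ disks, at fixed number density $\rho$, in a periodic $L\times H$ box with $L\ge H\ge5$. They evolve according to
\begin{equation}
\dot{\mathbf r}_i=-\nabla_iU+v\,\mathbf u_i+\sqrt{2T}\,\boldsymbol\xi_i,\qquad
\dot\theta_i=\sqrt{2D_R}\,\xi'_i ,
\label{model}
\end{equation}
with independent unit white noises and $v,T,D_R>0$. The friction, the diameter and $k_B$ are set to one, so $v$ is also the active force. We put $\mathbf u_i=(\cos\theta_i,\sin\theta_i)$ for an active disk and $\mathbf u_i=0$ for a passive one. The energy is $U=\sum_{i<j}V(r_{ij})$, with the Weeks--Chandler--Andersen potential: $V(r)=4\varepsilon(r^{-12}-r^{-6})+\varepsilon$ for $r<r_c=2^{1/6}$, and $V=0$ beyond. In stationary conditions we measure
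\begin{equation}
W_\tau=\frac v\tau\int_0^\tau\mathbf u_1\cdot d\mathbf r_1 .
\end{equation}
For a free particle $W_\tau$ is Gaussian, with mean $W_0=v^2$ and rate function
\[
I_0(w)=\frac{(w-W_0)^2}{4TW_0}.
\]
For the fluid we define
\begin{equation}
I(w)=-\lim_{\delta\to0}\,\lim_{L\to\infty}\,\lim_{\tau\to\infty}\frac1\tau\ln P(|W_\tau-w|<\delta).
\label{rate}
\end{equation}
We do not assume that these limits exist: each bound on $I$ below holds for both upper and lower limits. The mean work lies in $[0,W_0]$ \cite{dechant}. We call its limit $\bar W$, passing to a subsequence of boxes if necessary.

\medskip\noindent{\bf Theorem 1.} {\it Let all the disks be active, with arbitrary positive $\rho,v,T,D_R,\varepsilon$. Let $L\to\infty$ with $L\ge H^{30}$, where $H$ may be fixed or diverge. Then $I\le I_0$ everywhere, and
\begin{equation}
I(w)=0\qquad\text{for}\qquad \min(\bar W,\,W_0-\Delta)\le w\le W_0 .
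\end{equation}
Here $\Delta=c\min(W_0,TD_R)$, and $c>0$ is an absolute constant.}
\medskip

The breakdown is therefore a true asymptotic property of the model. It needs neither phase separation nor a large P\'eclet number, and the flat interval does not shrink to a point as $\rho\to0$.

The mechanism is that the whole fluid can be held in a small fraction of the box at a vanishing cost in probability per unit time. A tagged particle left outside does the work $W_0$, while one inside does less. The difficulty is that no bound on the pressure is known in this nonequilibrium state. We avoid it by grouping the particles into blocks which depend on the configuration. Forces inside a block cancel by reciprocity, however large they are, and forces between blocks are bounded by construction.

If the neighbors of the tagged disk are passive, we can also prove a matching lower bound on $I$. Define
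\begin{equation}
I_*(w)=\begin{cases}
I_0(w), & |w|\ge W_0,\\
0, & 0\le w\le W_0,\\
-w/T, & -W_0\le w\le0 .
\end{cases}
\label{exact}
\end{equation}

\noindent{\bf Theorem 2.} {\it Let only disk 1 be active.

(a) For any density and any sequence of boxes, $I\ge I_*$.

(b) In square boxes with $\pi\rho r_c^2<1$, $I(w)=I_*(w)$ for all $|w|\ge\bar W$.

(c) Under the conditions of (b), $I\to I_*$ uniformly on the real line in the hard-disk limit $\varepsilon\to\infty$.}
\medskip

The density condition allows area fractions up to $0.198$, which includes the values $0.001$ and $0.1$ of Ref.~\cite{cagnetta}. The function (\ref{exact}) depends on neither $\rho$ nor $D_R$, and it has three singular points. Its curvature jumps at $\pm W_0$ and its slope jumps at $0$. In this model the upper threshold is thus exactly $W^\dag=W_0$, and above it the rate function is exactly the free one.

Each branch is attained by a simple strategy. For $|w|\ge W_0$ the particle swims inside a cavity. At $w=0$ it is caged in a crystallite. On the two straight branches it divides its time between cage and cavity. Both environments are sustained by a chemical potential which varies logarithmically with distance, as in the occupation-time problem \cite{occupation}. A flat branch due to arrest, together with the fluctuation relation, was discussed for the total work in Ref.~\cite{nemoto}.

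In summary, we have proved the breakdown of the LDP in a fluid of self-propelled disks, and located its thresholds exactly for an active disk among passive ones. Some parts of the numerical picture remain open. For the fully active fluid we have not treated square boxes or anisotropic particles. Nor have we shown there that $I>0$ above $W_0$, or found the lower end of the flat interval. The exponent $30$ and the width $\Delta$ are certainly not optimal. Finally, Eq.~(\ref{rate}) takes $\tau\to\infty$ first, so our results do not fix the anomalous time exponent fitted in Ref.~\cite{chiarantoni} or describe the finite-time linear tails. Theorem 2(a) does show that a rate function vanishing at negative work, as reported in Refs.~\cite{cagnetta,chiarantoni}, is impossible with passive neighbors.

\bigskip
\begin{center}{\large\bf Supplemental Material}\end{center}

We write $F=-\nabla U$ and $u=(\mathbf u_1,\dots,\mathbf u_N)$, both in $\mathbb R^{2N}$, and $\mathbf u_i^\perp=\partial_{\theta_i}\mathbf u_i$. The generator of Eq.~(\ref{model}) and its quadratic form are
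\[
\cL=(F+vu)\cdot\nabla+T\nabla^2+D_R\,\partial_\theta^2,\qquad
\Gamma(f)=T|\nabla f|^2+D_R|\partial_\theta f|^2 .
\]
Constants $C$ may change from line to line. They do not depend on the box unless written $C_N$.

\section*{I. Controlled dynamics}

In a fixed box,
\begin{equation}
|F|\to\infty\quad\text{and}\quad \nabla^2U=o(|F|^2)\qquad\text{as }U\to\infty .
\label{coercive}
\end{equation}
To see this, link all pairs closer than $1/N$ and consider the cluster containing the closest pair, at distance $r$. Cut it along the bisector of that pair. All cluster forces across the cut have normal components of the same sign, and the forces from outside the cluster are at most $C_N$. Summing over one side gives $\sqrt N|F|\ge|V'(r)|-C_N$. This grows as $r^{-13}$, while $|\nabla^2U|\le C_Nr^{-14}$. So $U$ is a Lyapunov function: there are no collisions, and the stationary state is unique \cite{khas}.

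A {\it control} $g=(g^r,g^\theta)$ is a set of forces and torques added to Eq.~(\ref{model}), locally bounded on a connected open set of collision-free configurations. We call it {\it admissible} if the controlled process never leaves that set and has a stationary law $\mu$ with $F,g\in L^2(\mu)$. By ellipticity $\mu$ is ergodic. Brackets denote averages over $\mu$, and
\[
(g,g')=\av{g^r\cdot g'^r}+\frac T{D_R}\av{g^\theta\cdot g'^\theta},\qquad \|g\|^2=(g,g).
\]
The cost of the control and the mean work of particle $i$ are
\[
\cK=\frac{\|g\|^2}{4T},\qquad w_i=v\av{\mathbf u_i\cdot(F_i+v\mathbf u_i+g_i^r)} .
\]
We use the standard control bound \cite{control} in the following form.

\medskip\noindent{\bf Lemma 1.} {\it Suppose two admissible controls give particle 1 the mean works $w,w'$ at costs $\cK,\cK'$. Then for $p\in[0,1]$ and $\delta>0$,}
\[
\limsup_{\tau\to\infty}\,-\frac1\tau\ln P\big(|W_\tau-pw-(1-p)w'|<\delta\big)\le p\cK+(1-p)\cK' .
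\]

{\it Proof.} Under the first control, the ergodic theorem gives $W_t\to w$ almost surely. By Girsanov's formula, the log-likelihood ratio to the original dynamics is $t\cK+o(t)$. By Egorov's theorem, both limits hold in probability uniformly over a set of starting points of positive volume. From that set, the original process therefore has $W_t$ near $w$, and ends in a fixed compact set, with probability at least $e^{-t\cK-o(t)}$. The same holds for the second control. We join two such stretches, of durations $p\tau$ and $(1-p)\tau$, preceding each by a unit time in which its starting set is reached. Since the transition density is positive and continuous, this changes the log-probability and the integrated work by bounded amounts. $\square$
\medskip

We also need a theorem of Bogachev, R\"ockner and Wang \cite{brw}. On a torus, a stationary law of a nondegenerate diffusion with constant noise and drift in $L^2(\mu)$ has a density, also written $\mu$. Its logarithmic gradient lies in the $L^2(\mu)$ closure of the smooth gradients. Define
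\[
s=(F-T\nabla\ln\mu,\,-D_R\,\partial_\theta\ln\mu),\qquad \nu=s+vu+g .
\]
Stationarity means that
\begin{equation}
\av{\nu^r\cdot\nabla\Phi+\nu^\theta\cdot\partial_\theta\Phi}=0
\label{stat}
\end{equation}
for every Lipschitz $\Phi$. This extends to $\Phi=U$ by truncation, and to $\Phi=\ln\mu$ by the theorem just quoted. Hence $(\nu,s)=0$, which implies $\|s\|\le v\sqrt N+\|g\|$.

Let all the disks be active, and put $w_{\rm av}=N^{-1}\sum_iw_i$. Since $\av{u\cdot\nabla\ln\mu}=0$, we have $Nw_{\rm av}=v(u,\nu)$. Combining this with $(\nu,s)=0$ gives
\begin{equation}
N(W_0-w_{\rm av})=\|s\|^2+(g,s-vu).
\label{deficit}
\end{equation}

\section*{II. Confinement of an active fluid}

Let $x_i$ be the coordinate of disk $i$ along the side of length $L$.

\medskip\noindent{\bf Lemma 2.} {\it Fix $0<\beta\le1/4$ and any real $v$. Let the box contain only $n\le N$ active disks. For large $L$ there is an admissible control which keeps all of them in the band $|x_i|\le\beta L/2$, at a cost $\cK\le CH^{29}L^{-1}\ln^2L$.}

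\subsection*{A. Blocks}

For $0<a\le1$ and $x\in\mathbb R^n$, let $y(x)$ be the minimizer of
\[
\frac12|y-x|^2+\frac a2\sum_{i<j}|y_i-y_j| .
\]
This Lipschitz map is familiar from sticky-particle dynamics \cite{sticky}. A {\it block} is a maximal set of particles with equal $y_i$. The optimality condition is
\begin{equation}
x_i-y_i=\frac a2\sum_ke_{ik},
\label{opt}
\end{equation}
where $e_{ik}=-e_{ki}\in[-1,1]$, and $e_{ik}={\rm sgn}(y_i-y_k)$ if $y_i\ne y_k$. We need four consequences.

(i) $|y_i-x_i|\le an/2$.

(ii) Summing Eq.~(\ref{opt}) over a block shows that its $y$ is the mean of its $x_i$, plus a constant fixed by the numbers of particles on either side. So $y(x)$ is piecewise affine, and almost everywhere its Jacobian $J$ is the matrix which averages over blocks. In particular, $y$ is 1-Lipschitz in the maximum norm.

(iii) If $y_i>y_j$, then
\begin{equation}
x_i-x_j=y_i-y_j+\frac a2\sum_k(e_{ik}-e_{jk})\ge y_i-y_j+a .
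\label{sep}
\end{equation}
Indeed, every term of the sum is nonnegative, and those with $k=i,j$ equal one.

(iv) At most $8/a$ particles $j$ outside the block of $i$ have $|x_i-x_j|\le2$. To see this, let $\mathcal S$ be the set of those with $y_j<y_i$. Sum the equality in Eq.~(\ref{sep}) over $j\in\mathcal S$, keeping only $k\in\mathcal S$. Antisymmetry gives $2|\mathcal S|\ge a|\mathcal S|^2/2$. The case $y_j>y_i$ is symmetric.

\subsection*{B. A pointwise inequality}

Let $h(y)=\alpha\cosh(y/\ell)$ with $\alpha,\ell\ge1$, and let $\ell_p=v/D_R$. Define
\begin{equation}
\Theta(x,\theta)=\mathbb E\sum_i\big[h(y_i)+\ell_p\cos\theta_i\,h'(y_i)\big],\qquad y=y(x+\eta).
\end{equation}
Here $\mathbb E$ averages over independent shifts $\eta_i\in[-a/4,a/4]$, whose density is smooth and has total variation at most $C/a$. This makes $\Theta$ smooth. The term in $\ell_p$ is the correction which underlies the swim pressure \cite{swim}.

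Put $c_i=\cosh(y_i(x)/\ell)$. By (ii), the shifts change each $y_i$ by at most $a/4$, so $h''(y_i)\le C\alpha\ell^{-2}c_i$ for every $\eta$. Also by (ii),
\[
\partial_{x_i}\Theta=\mathbb E\,p_i,\qquad p_i=h'(y_i)+\ell_p\,h''(y_i)\,(J\cos\theta)_i ,
\]
and $p_i$ is constant on blocks. We now bound the three parts of $\cL\Theta$, with constants independent of $a,\alpha,\ell,n$.

{\it Propulsion and rotation.} The terms $v\cos\theta_i\,h'(y_i)$ cancel between these two. The remainder is at most $|v\ell_p|\,\mathbb E\sum_ih''(y_i)$.

{\it Translational diffusion.} The first term of $p_i$ contributes $T\,\mathbb E[h''(y_i)J_{ii}]$. In the second term we move the derivative onto the density of $\eta_i$. The total is at most $Ca^{-1}\alpha\ell^{-2}\sum_ic_i$.

{\it Interactions.} Let $F^x_{ij}$ be the $x$ component of the force of $j$ on $i$. By reciprocity,
\[
\sum_iF_i^xp_i=\sum_{i<j}F^x_{ij}(p_i-p_j),
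\]
so only interacting pairs in different blocks of $x+\eta$ contribute. Their shifted coordinates differ by at most $r_c+a/2<2$. By (iii), such a pair has $r_{ij}\ge a/2$ and $|y_i-y_j|\le2$. Hence $|F^x_{ij}|\le Ca^{-13}$ and $|p_i-p_j|\le C\alpha\ell^{-2}c_i$. By (iv), each particle belongs to at most $8/a$ such pairs.

Altogether, in every collision-free configuration,
\begin{equation}
|\cL\Theta|\le C_1a^{-14}\alpha\ell^{-2}\sum_ic_i .
\end{equation}
We choose $\alpha=\max(1,C_1a^{-14}/T)$.

Next, $\partial_{x_i}\Theta=\alpha\ell^{-1}[\sinh(y_i(x)/\ell)+O(c_i/\ell)]$. Once $\ell$ exceeds a constant depending only on $\ell_p$, we therefore have
\[
(\partial_{x_i}\Theta)^2\ge\frac{\alpha^2}{\ell^2}\Big(\frac{c_i^2}2-1\Big),\qquad
\frac\alpha2\sum_ic_i\le\Theta\le2\alpha\sum_ic_i .
\]
Using $c_i^2/2-1-c_i\ge c_i-3$, we obtain
\begin{equation}
e^{\Theta}\cL e^{-\Theta}=\Gamma(\Theta)-\cL\Theta\ge\frac{T\alpha^2}{\ell^2}\sum_i(c_i-3).
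\label{sub}
\end{equation}
The right side is always at least $-2nT\alpha^2/\ell^2$. When $\Theta>6\alpha n$ it is positive, and so is $\Gamma(\Theta)$.

\subsection*{C. The control}

Let $f=e^{-\Theta}-\frac12e^{-6\alpha n}$. Where $\Theta\le6\alpha n$ we have $e^{-\Theta}\le2f$. So Eq.~(\ref{sub}) gives
\[
\cL f\ge-\lambda f\quad\text{on }\{f>0\},\qquad \lambda=4nT\alpha^2/\ell^2 .
\]
On this set $\Theta\le7\alpha n$, hence $\sum_ic_i\le14n$. By (i), it follows that $|x_i|\le an/2+\ell\ln(28n)$. We take
\[
a=\min\Big(1,\frac{\beta L}{2N}\Big),\qquad \ell=\frac{\beta L}{4\ln(28N)} .
\]
Then $\{f>0\}$ lies inside the band, so the periodicity in $x$ plays no role. Since $1/a\le CH$, we have $\lambda\le CH^{29}L^{-1}\ln^2L$.

On a connected component of $\{f>0\}$, put $\psi=-\ln f\ge0$ and apply the control $g=-2(T\nabla\psi,D_R\,\partial_\theta\psi)$. Its cost is $\av{\Gamma(\psi)}$. With the help of Eq.~(\ref{coercive}), the controlled generator $\tilde\cL$ satisfies
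\[
\tilde\cL\psi=-\frac{\cL f}f-\Gamma(\psi)\le\lambda-\Gamma(\psi),\qquad
\tilde\cL(U+8T\psi)\le C_N-\frac{|F|^2}4-4T\,\Gamma(\psi).
\]
At collisions and at $f=0$, the function $U+8T\psi$ tends to $+\infty$ and the last bound tends to $-\infty$. By Khasminskii's criterion \cite{khas}, the process stays in the domain and has a stationary law. The same two inequalities give $\av{|F|^2}<\infty$ and $\cK\le\lambda$. This proves Lemma 2. $\square$

\section*{III. Work in a compressed state}

\noindent{\bf Lemma 3.} {\it Let all the disks be active. Let $\beta$ be small enough, depending on $\rho,v,T,D_R,\varepsilon$, and let $L$ be large. Every admissible control with $\cK\le1$ which keeps all the disks in the band $|x_i|\le\beta L/2$ has $w_{\rm av}\le W_0-\Delta$.}
\medskip

By Eq.~(\ref{deficit}), we need a lower bound on $\|s\|$. We obtain it from a vector field with bounded Jacobian and extensive divergence. In this section $C,c_0,c_1$ are absolute constants, while $C'$ may depend on the parameters.

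\subsection*{A. The test field}

With distances measured on the torus, define
\[
d_i=\Big(1+\sum_{j\ne i}r_{ij}^{-14}\Big)^{-1/14},\qquad q_i=\frac{d_i^{13}F_i}\varepsilon,\qquad
\zeta_i=d_i\,S(q_i),\qquad S(q)=\frac q{\sqrt{1+|q|^2}} .
\]
The Jacobian $A$ of $\zeta$ has the $2\times2$ entries
\begin{equation}
A_{ij}=\big[S(q_i)+13S'(q_i)q_i\big]\otimes\nabla_jd_i+\varepsilon^{-1}d_i^{14}S'(q_i)\nabla_jF_i .
\label{jac}
\end{equation}
Let $B_{ij}=(d_i/r_{ij})^{14}$ for $j\ne i$, and $B_{ii}=0$. The rows of $B$ sum to at most one. For $j\ne i$ we have $d_i\le r_{ij}$, so $|\nabla_jd_i|\le B_{ij}$. Also $|\nabla_jF_i|\le C\varepsilon r_{ij}^{-14}$, $|S'|\le1$ and $|S'(q)q|\le|S(q)|\le1$. Therefore $|A_{ij}|\le CB_{ij}$ for $j\ne i$, and $|A_{ii}|\le C$.

We claim that the operator norm of $A$ is at most $C$ in every configuration. The proof is the Besicovitch maximal inequality. For $\phi\in\mathbb R^N$, let $(M\phi)_i$ be the largest average of $|\phi|$ over the particles in a closed ball centered at $\mathbf r_i$. Since $B_{ij}$ decreases with $r_{ij}$, we have $B|\phi|\le2M\phi$.

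For each $i$ with $(M\phi)_i>t$, choose a ball attaining the maximum. Go through these balls by decreasing radius, and keep one if its center is not yet covered. Seen from a common point, two kept centers subtend more than $60^\circ$, so no point lies in more than five kept balls. Thus $\#\{i:(M\phi)_i>t\}\le5\|\phi\|_1/t$. By Marcinkiewicz interpolation $M$ is bounded on $\ell^2$, which proves the claim.

\subsection*{B. Its divergence}

Tile the box with rectangular cells whose sides lie between $1/3$ and $1/2$. At most $\kappa N$ cells meet the band, where $\kappa=C\beta/\rho$. Let $n_i$ be the number of particles in the cell of $i$. Then $d_i^{-14}\ge n_i$, and H\"older's inequality gives
\begin{equation}
\sum_id_i^{\,k}\le N\kappa^{k/14},\qquad 0<k\le14 .
\label{small}
\end{equation}
Put $t_i=d_i^{14}\big(1+\sum_{j:\,r_{ij}<r_c}r_{ij}^{-14}\big)$. Then
\[
\sum_i\frac1{t_i}\le N+\sum_j\ \sum_{i:\,r_{ij}\ge r_c}\frac{r_{ij}^{-14}}{n_i}\le CN ,
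\]
because the inner sum is bounded by a convergent sum over cells. The Cauchy--Schwarz inequality then gives $\sum_it_i\ge N/C$.

For $r<r_c$ we have $\nabla^2V=4\varepsilon r^{-14}(144-36r^6)\ge288\,\varepsilon r^{-14}$. Moreover $|S'(q)-1|\le C|S(q)|$. The trace of Eq.~(\ref{jac}) thus obeys
\begin{equation}
{\rm tr}A\le-288\sum_i(t_i-d_i^{14})+C\sum_i|S(q_i)| .
\label{trace}
\end{equation}
To control the last term we integrate by parts:
\[
\varepsilon\sum_i\av{d_i^{-12}|S(q_i)|^2}\le\av{\zeta\cdot F}=\av{\zeta\cdot s^r}-T\av{{\rm tr}A}\le C'N .
\]
By Cauchy--Schwarz and Eq.~(\ref{small}), $\sum_i\av{|S(q_i)|}\le C'N\kappa^{3/7}$. For small $\beta$, Eq.~(\ref{trace}) therefore yields
\begin{equation}
\av{{\rm tr}A}\le-c_0N,\qquad c_0>0 .
\label{neg}
\end{equation}

\subsection*{C. The work deficit}

Apply Eq.~(\ref{stat}) to $\Phi=u\cdot\zeta$. Since $\nu=vu+s+g$, we get
\[
v\,|\av{u\cdot Au}|\le\Big(C\sqrt N+\sqrt{D_R\av{|\zeta|^2}/T}\Big)\|s+g\|\le C\sqrt N\,\|s+g\| .
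\]
The last step uses Eq.~(\ref{small}) with $k=2$ and small $\beta$. Direct differentiation also shows that
\[
u\cdot Au-\tfrac12{\rm tr}A=-\sum_i\partial_{\theta_i}\Big[\mathbf u_i^\perp\cdot\big((Au)_i-\tfrac12A_{ii}\mathbf u_i\big)\Big].
\]
After integration by parts, the average of the right side is at most $C\sqrt N\|s\|/\sqrt{TD_R}$ in modulus. Together with Eq.~(\ref{neg}), these two bounds give
\[
c_0\sqrt N\le C\big(\|s\|+\|g\|\big)\Big(\frac1v+\frac1{\sqrt{TD_R}}\Big).
\]
Since $\|g\|^2\le4T$, we find $\|s\|^2\ge c_1N\min(W_0,TD_R)$ for large $N$. The last term of Eq.~(\ref{deficit}) is $O(\sqrt N)$, so Lemma 3 follows with $c=c_1/2$. $\square$

\subsection*{D. Proof of Theorem 1}

For $L\ge H^{30}$ the cost in Lemma 2 tends to zero. We use three controls.

The first confines disks $2,\dots,N$ to a band with $\beta=1/4$, and disk 1 to its translate by $L/2$. The two groups do not interact. We also add the force $(z-v)\mathbf u_1$ to disk 1, with $z=w/v$, and apply Lemma 2 to that disk with speed $z$. Its mean work tends to $vz=w$, and the total cost tends to $(z-v)^2/4T=I_0(w)$. By Lemma 1, $I\le I_0$. In particular, the work $W_0$ is reached at vanishing cost.

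The second confines all the disks to a band as narrow as Lemma 3 requires. Some disk then has $w_i\le W_0-\Delta$. After permuting the labels in the control, this is disk 1.

The third is $g=0$, whose mean work tends to $\bar W$. Lemma 1 fills in the intermediate values. $\square$

\section*{IV. An active disk in a passive fluid}

From now on $u=(\mathbf u_1,0,\dots,0)$.

\subsection*{A. Lower bound on the rate function}

Let $\mu_0\propto e^{-U/T}$, with uniform angles, and let $\cL_0$ be the generator at $v=0$. Norms in this subsection refer to $\mu_0$. The tilted generator associated with $e^{k\tau W_\tau}$ is
\[
\cL_k=\cL_0+(1+2kT)\,vu\cdot\nabla+kv\,u\cdot F+G_0(k),\qquad G_0(k)=k(1+kT)W_0 .
\]
Since $F\mu_0=T\nabla\mu_0$ and $\nabla\cdot u=0$, integration by parts gives, for $f\ge0$ and $p>1$,
\[
\int f^{p-1}\cL_kf\,d\mu_0=\int\Big[-(p-1)f^{p-2}\Gamma(f)+(1+2kT-pkT)f^{p-1}vu\cdot\nabla f+G_0(k)f^p\Big]d\mu_0 .
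\]
The middle term vanishes for $p=2+1/(kT)$, and this $p$ exceeds one if $k>0$ or $k<-1/T$. For such $k$ we conclude that
\begin{equation}
\|e^{\tau\cL_k}1\|_p\le e^{\tau G_0(k)} .
\label{lp}
\end{equation}
The singularities of $U$ are handled by killing the process outside a smooth compact domain, and then letting the domain grow.

To pass to the stationary state, we check that its density relative to $\mu_0$ lies in every $L^q$ with $q<\infty$. Let $\varrho_t$ be the relative density of the process started from $\mu_0$. Since the active force is bounded, for $q\ge2$ we have
\[
\frac d{dt}\|\varrho_t\|_q^q\le-\int\Gamma(\varrho_t^{q/2})\,d\mu_0+C_q\|\varrho_t\|_q^q .
\]
By Eq.~(\ref{coercive}), $H^1(\mu_0)$ embeds compactly in $L^2(\mu_0)$. Hence $(C_q+1)\|f\|_2^2\le\int\Gamma(f)\,d\mu_0+C_{N,q}\|f\|_1^2$. The derivative above is then at most $-\|\varrho_t\|_q^q+C_{N,q}\|\varrho_t\|_{q/2}^q$. Induction over $q=2,4,8,\dots$ bounds each norm uniformly in $t$, and so also in the limit $t\to\infty$.

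Let $G(k)=\limsup_\tau\tau^{-1}\ln\av{e^{k\tau W_\tau}}$ in the stationary state. H\"older's inequality and Eq.~(\ref{lp}) give $G\le G_0$ outside $[-1/T,0]$. By convexity, $G\le0$ inside that interval. The Legendre transform of $\max(0,G_0)$ is $I_*$, so Chernoff's bound proves Theorem 2(a).

\subsection*{B. The cavity}

From here on the box is square and $\pi\rho r_c^2<1$. Let $\mathcal D$ be the disk of radius $R$ about the origin. Define a potential $\varphi$ equal to $\pm K$ in $\mathcal D$, to $\pm K\ln(R'/r)/\ln(R'/R)$ for $R<r<R'$, and to zero beyond $R'$.

Consider a Gibbs weight in which disk $j$ carries the factor $e^{-\varphi(\mathbf r_j)}$. For large $L$, whatever the other positions, a fixed fraction of the box has $\varphi=0$ and is out of range of all other disks. The conditional density of $\mathbf r_j$ is therefore at most
\begin{equation}
CL^{-2}\exp\Big[-\varphi(\mathbf r_j)-\sum_{i\ne j}V(r_{ij})/T\Big],
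\label{cond}
\end{equation}
where $C$ depends only on $\rho$. It follows that
\begin{equation}
\sum_j\av{|\nabla\varphi(\mathbf r_j)|^2}\le\frac{CK^2e^K}{\ln(R'/R)} .
\label{cap}
\end{equation}
This tends to zero as $R'\to\infty$.

For the cavity we take the sign $+$ and set
\[
\mu\propto\exp\Big[-\frac UT-\sum_{j\ge2}\varphi(\mathbf r_j)-\frac{|\mathbf r_1|}{\sqrt R}\Big].
\]
Let $E$ be the event that $\mathcal D$ contains no passive disk and $|\mathbf r_1|<R-3$. Without disk 1, Eq.~(\ref{cond}) shows that $\mathcal D$ is empty with probability at least $1-CR^2e^{-K}$. The interaction with disk 1 only lowers the weight of configurations outside $E$. Hence $\mu(E)\to1$ if we choose $R$ large and then $K$ large.

Let $\omega=\min\{1,(\min_{j\ge2}r_{1j}-2)_+\}$ and $z=w/v$. Start from the reversible dynamics with drift $T\nabla\ln\mu$. Add to disk 1 the force $z\omega\mathbf u_1$ and the torque $z\,\mathbf u_1^\perp\cdot\nabla_1(\omega\mu)/\mu$. The added probability current has zero divergence, because $\partial_{\theta_1}\mathbf u_1^\perp=-\mathbf u_1$. So $\mu$ remains stationary, and the mean work is $vz\av\omega\to w$.

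Relative to Eq.~(\ref{model}), the control on a passive disk is $-T\nabla\varphi$. The control on disk 1 is bounded uniformly, since $F_1=0$ wherever $\omega\ne0$. On $E$ it equals the force $(z-v)\mathbf u_1$, up to $O(R^{-1/2})$. By Eq.~(\ref{cap}), the cost tends to $I_0(w)$. Thus $I\le I_0$.

Now consider the time reversal of the uncontrolled stationary process, which is the control $g=-2\nu$. Its mean work tends to $-\bar W$. Since $(\nu,s)=0$, its cost is $\|\nu\|^2/T=v(u,\nu)/T\to\bar W/T$. We apply Lemma 1 between $\bar W$ and $W_0$, and between $-W_0$ and $-\bar W$. With part (a), this proves Theorem 2(b).

\subsection*{C. The cage}

It remains to reach $w=0$ at small cost. We do so by approximating the active force with a gradient, as in the variational bounds on the mean dissipation of Ref.~\cite{dechant}.

Choose a radius $b$ which is not a distance between sites of the triangular lattice of spacing $r_c$. Let $m$ be the number of other sites within distance $b$ of a site. Let $\epsilon_i$ be the infimum of the $t$ for which, after moving every disk by at most $t$, the disks within $b+1$ of disk $i$ form a perfect patch of such a lattice. It is a 1-Lipschitz function of the configuration.

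Take a small $\delta\le T/(4v)$. If $\epsilon_1\le2\delta$, exactly $m$ other disks lie within $b$ of disk 1, and none lies at distance $b$. Their center of mass $\bar{\mathbf r}$ obeys $|\mathbf r_1-\bar{\mathbf r}|\le4\delta$. Define
\[
\Psi=\min\{1,(2-\epsilon_1/\delta)_+\}\;\mathbf u_1\cdot(\mathbf r_1-\bar{\mathbf r}).
\]
Then $|\Psi|\le4\delta$, $|\partial_\theta\Psi|\le4\delta$ and $|\nabla\Psi|\le6$. Where $\epsilon_1<\delta$, we have $|\nabla\Psi-u|^2=1/m$.

Take the sign $-$ in $\varphi$, let $\chi(\mathbf r)=(1-|\mathbf r|/R)_+$, and set
\[
\bar\mu\propto e^{-U/T-\sum_{j\ge1}\varphi(\mathbf r_j)},\qquad
\mu\propto\bar\mu\,\chi(\mathbf r_1)^2e^{v\Psi/T}.
\]
We use the reversible dynamics with drift $(T\nabla\ln\mu,D_R\,\partial_\theta\ln\mu)$. It never reaches the zeros of $\mu$, because $\mu$ has finite Fisher information \cite{mz}. Its mean work is exactly zero. Since $|v\Psi/T|\le1$, Eq.~(\ref{cap}) still applies, and
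\begin{equation}
\cK\le C\Big[\frac1m+\delta^2+\mu(\epsilon_1\ge\delta)+\av{|\nabla\ln\chi(\mathbf r_1)|^2}+\frac{K^2e^K}{\ln(R'/R)}\Big],
\label{cage}
\end{equation}
where $C$ depends only on $\rho,v,T,D_R$. To bound the third and fourth terms, we show that $\mathcal D$ is nearly close packed under $\bar\mu$.

Let $N_{\mathcal D}$ be the number of disks in $\mathcal D$. Let $k_*$ be the number of sites of a triangular lattice of spacing $r_c(1+1/R)$ within radius $R-3$. The configurations near this arrangement have positive volume, zero energy, and no interaction with the exterior of $\mathcal D$. They give a lower bound on the weight of $N_{\mathcal D}=k_*$.

For $k<k_*$, we bound the weight of $N_{\mathcal D}=k$ from above. We drop the interactions of the $k$ inner disks and of $k_*-k$ outer ones. Each of the latter then contributes $\int e^{-\varphi}\le2L^2$ for large $L$. The ratio of binomial factors is of order $N^{k-k_*}$ and cancels these powers of $L^2$. Summing over $k$ gives
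\[
\bar\mu(N_{\mathcal D}<k_*)\le C_R\,e^{-K},
\]
with $C_R$ independent of $K,\varepsilon,R',L$.

Put $r_0=r_c(1-1/R)$. By Eq.~(\ref{cond}), the mean number of pairs in $\mathcal D$ closer than $r_0$ is at most $C_R\,e^{2K-V(r_0)/T}$. This vanishes as $\varepsilon\to\infty$. Let $E'$ be the event that there is no such pair and $N_{\mathcal D}\ge k_*$. In any configuration, $N_{\mathcal D}$ is at most $CR^2$ plus twice the number of such pairs. Choosing $K$ large and then $\varepsilon$ large, we thus have $\bar\mu(E')\ge1/2$, and the complement of $E'$ contributes at most one to the mean of $N_{\mathcal D}$.

We now use Fejes T\'oth's cell inequality \cite{toth}. For points at mutual distance at least $r_0$, the part of each Voronoi cell within $r_0$ of its point has area at least $\sqrt3r_0^2/2$. Equality requires six neighbors at distance $r_0$.

On $E'$, consider these truncated cells for the disks in $\mathcal D$. They are disjoint and lie within radius $R+2$. Since $N_{\mathcal D}\ge k_*$, their total excess area is $O(R)$. By compactness, a disk with $\epsilon_i\ge\delta$ lies within a bounded distance either of the rim or of a cell whose excess area exceeds a positive constant. Both constants depend only on $b$ and $\delta$. So at most $C_{b,\delta}R$ disks in $\mathcal D$ have $\epsilon_i\ge\delta$. The same area bound gives $N_{\mathcal D}\le CR^2$ and $\sum_i\chi(\mathbf r_i)^2\ge R^2/C$ on $E'$.

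Since $\bar\mu$ is symmetric in the labels,
\[
\mu(\epsilon_1\ge\delta)\le e^2\,\frac{\av{\sum_i\chi(\mathbf r_i)^2\,\mathbf 1_{\epsilon_i\ge\delta}}_{\bar\mu}}{\av{\sum_i\chi(\mathbf r_i)^2}_{\bar\mu}}\le\frac{C_{b,\delta}}R,\qquad
\av{|\nabla\ln\chi(\mathbf r_1)|^2}\le\frac{e^2R^{-2}\av{N_{\mathcal D}}_{\bar\mu}}{\av{\sum_i\chi(\mathbf r_i)^2}_{\bar\mu}}\le\frac C{R^2}.
\]
We choose, in this order, $m$ large, $\delta$ small, and $R$, $K$, $R'$ large. The right side of Eq.~(\ref{cage}) is then as small as we wish for all large $\varepsilon$ and $L$. Applying Lemma 1 to the cage and the cavities at $w=\pm W_0$ gives $I\le I_*+o(1)$ as $\varepsilon\to\infty$, uniformly on $[-W_0,W_0]$. With parts (a) and (b), this proves Theorem 2(c). $\square$

\end{document}
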